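# The Polydegree Conjecture and degenerations of plane polynomial automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Furter's Rigidity Conjecture and the Polydegree Conjecture for automorphisms of the complex affine plane. For polydegrees of arbitrary length, we show that every degeneration is obtained by collapsing consecutive blocks of triangular factors. This determines the irreducible components of the variety of automorphisms of degree at most $n$, and reduces the closure order on polydegrees to one numerical function. We find the asymptotics of this function, and its exact value whenever one entry of the polydegree is large compared with the others.

## 1. Introduction

Let $\mathcal G$ be the ind-group of polynomial automorphisms of $\mathbb C^2$. Let $\mathcal A$ be the affine subgroup and $\mathcal B$ the subgroup of triangular maps $(\alpha X+Q(Y),\beta Y+\gamma)$. By the Jung–van der Kulk theorem, every $\sigma\in\mathcal G$ has a *reduced expression*
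$$\sigma=\alpha_l\tau_l\cdots\alpha_1\tau_1\alpha_0,\qquad \alpha_i\in\mathcal A,\quad \tau_i\in\mathcal B\setminus\mathcal A,\quad \alpha_1,\dots,\alpha_{l-1}\notin\mathcal B .$$
The *length* $l$ and the *polydegree* $e=(\deg\tau_1,\dots,\deg\tau_l)$ depend only on $\sigma$. Inversion reverses polydegrees, so the order convention is immaterial.

Let $\mathcal G_e$ be the set of automorphisms of polydegree $e$. We write $|e|=\sum e_i$, and denote concatenation of sequences by juxtaposition. The basic problem ([F2], [F3], [EL, Question 1]) is to describe the Zariski closure $\overline{\mathcal G_e}$, and in particular to decide when $\mathcal G_d\subset\overline{\mathcal G_e}$.

### Previous results

- Furter proved that length is lower semicontinuous [F2], and settled the case where $d$ and $e$ have the same length [F3].
- For $e=(a,b)$ the expected answer is the *Polydegree Conjecture* (Theorem B below). Furter [F4] derived it from his *Rigidity Conjecture*, and proved both when $\min(a,b)\le3$.
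- The inclusion $\mathcal G_{(a+b-1)}\subset\overline{\mathcal G_{(a,b)}}$ was proved by Edo [E] when $a-1$ divides $b-1$. Lewis, Perry and Straub [LPS] checked finitely many further cases by computer.
- In length three, Edo and Furter [EF] showed that $\overline{\mathcal G_e}$ need not be a union of strata. Edo and Lewis [EL] proved that $\mathcal G_{(m+a)}\subset\overline{\mathcal G_{(m-1,b,a)}}$ when $m$ is a positive multiple of $ab-1$.
- Furter [F1] counted the irreducible components of the variety $\mathcal G_{\le n}$ of automorphisms of degree at most $n$ for $n\le 9$. Further results on this variety are in [F3].

### New results

**Theorem A.** *Let $P_1,\dots,P_r\in\mathbb C[t]$ satisfy $P_r\circ\dots\circ P_1=t+ct^{\nu+1}+O(t^{\nu+2})$ with $c\ne0$ and $\nu\ge1$. Then $\nu\le\sum(\deg P_i-1)$.*

*In particular the Rigidity Conjecture holds: if $P_1,P_2\equiv t \bmod t^2$ have degrees at most $m+1$ and $n+1$, and $P_2\circ P_1\equiv t\bmod t^{m+n+2}$, then $P_1=P_2=t$.*

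By [EE, §2.4], this also proves the Strong Factorial Conjecture for all polynomials $X_1\cdots X_m(\mu_1X_1+\dots+\mu_mX_m)$.

**Theorem B (Polydegree Conjecture).** *For all $a,b\ge2$,*
$$\overline{\mathcal G_{(a,b)}}=\mathcal A\ \cup\bigcup_{2\le c\le a+b-1}\mathcal G_{(c)}\ \cup\bigcup_{2\le a'\le a,\ 2\le b'\le b}\mathcal G_{(a',b')}.$$

For a nonempty polydegree $e$, put
$$N(e)=\max\{c:\ \mathcal G_{(c)}\subset\overline{\mathcal G_e}\}.$$

**Theorem C.** *Let $\sigma=\alpha_k\tau_k\cdots\tau_1\alpha_0$ be a reduced expression with $k\ge1$. Then $\sigma\in\overline{\mathcal G_e}$ if and only if $e$ is a concatenation $e^1\cdots e^k$ of nonempty blocks with $\tau_j\in\overline{\mathcal G_{e^j}}$ for all $j$.*

*Moreover, $\mathcal G_{(d_1,\dots,d_k)}\subset\overline{\mathcal G_e}$ if and only if $e=e^1\cdots e^k$ with nonempty blocks satisfying $d_j\le N(e^j)$ for all $j$.*

**Theorem D.**

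(a) *If $e$ has length $l\ge2$, then $|e|-l+1\le N(e)\le |e|-1$.*

(b) *Fix polydegrees $e',e''$, not both empty and not both equal to $(2)$. For all sufficiently large $b$, the polydegree $e=e'\,(b)\,e''$ satisfies $N(e)=|e|-1$.*

(c) *For $e=(2,b,2)$ with $b\ge3$, one has $N(e)=|e|-2$.*

(d) *$N(e)/|e|\to1$ as $|e|\to\infty$, uniformly over polydegrees of all lengths.*

**Corollary E.** *For $n\ge2$, the irreducible components of $\mathcal G_{\le n}$ are the sets $\overline{\mathcal G_d}$, where $d=(d_1,\dots,d_k)$ is nonempty and*
$$d_1\cdots d_k\ \le\ n\ <\ d_1\cdots d_k\Big(1+\frac1{\max_j d_j}\Big).$$

Theorem D(a) contains the Edo–Lewis theorem when the middle entry is at least 3. When the middle entry is 2, part (b) removes their divisibility condition for large $m$.

Lewis, Perry and Straub conjectured that $\mathcal G_d\subset\overline{\mathcal G_e}$ whenever $d$ is shorter than $e$ and $|d|<|e|$. Part (c) disproves this even for $d$ of length one, while (b) and (d) show that it is asymptotically correct for such $d$. We also answer [EL, Question 2] negatively in §5. We do not determine $N(e)$ for every $e$, and the threshold in (b) is not made explicit.

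## 2. Rigidity

We use a classical theorem of Leau and Fatou [M, §10]. Let $F=t+ct^{\nu+1}+\cdots$ be a polynomial with $c\neq0$ and $\nu\ge1$. Then the fixed point $0$ has $\nu$ immediate attracting basins. They are pairwise disjoint, each is mapped into itself by $F$, and each contains a critical point of $F$.

**Proof of Theorem A.** Let $F=P_r\circ\dots\circ P_1$. Each of the $\nu$ basins contains a critical *value* of $F$, so $F$ has at least $\nu$ distinct critical values.

By the chain rule, every critical value of $F$ is, for some $i$, the image under $P_r\circ\dots\circ P_{i+1}$ of a critical value of $P_i$. So $F$ has at most $\sum(\deg P_i-1)$ critical values. This proves the first assertion.

In the second assertion it follows that $P_2\circ P_1=t$. Both polynomials then have degree one, and so equal $t$. ∎

Write the compositional inverse of $P=t+a_1t^2+\dots+a_mt^{m+1}$ as
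$$P^{-1}(y)=y+\sum_{k\ge1}h_k(a_1,\dots,a_m)\,y^{k+1}.$$
If $a_j$ has weight $j$, the polynomial $h_k$ is weighted homogeneous of weight $k$.

**Corollary 1.** *For $b\ge1$, the map $(h_b,\dots,h_{b+m-1}):\mathbb C^m\to\mathbb C^m$ vanishes only at $0$. It is therefore finite and surjective.*

*Proof.* At a zero, the truncation $P_2$ of $P^{-1}$ to degree $b$ satisfies $P_2\circ P\equiv t\bmod t^{b+m+1}$. So $P=t$ by Theorem A. A weighted homogeneous map with positive weights and zero fibre $\{0\}$ is finite. ∎

## 3. Collapsing blocks

Put $O=\mathbb C[[Z]]$ and $K=\mathbb C((Z))$, with the $Z$-adic absolute value. A bar over a polynomial or an automorphism denotes reduction modulo $Z$. We use the following standard facts.

**(S1)** A product $\sigma_r\cdots\sigma_1$ of elements of length one has length $r$ if and only if every $\sigma_{i+1}\sigma_i$ has length two. In that case the product determines the double cosets $\mathcal A\sigma_i\mathcal A$. Any product of elements of length at most one and degree at most $m$ has a polydegree with all entries at most $m$. These statements follow from the amalgamated product structure.

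**(S2)** For nonempty $e$, the set $\mathcal G_e$ is irreducible and constructible of dimension $|e|+6$. Its elements have degree $\prod e_i$ [FM].

**(S3)** The set $\overline{\mathcal G_e}$ is stable under left and right multiplication by $\mathcal A$. The set $\overline{\mathcal G_{(m)}}$ contains all triangular maps of degree at most $m$. Also $\overline{\mathcal G_{e''}}\cdot\overline{\mathcal G_{e'}}\subset\overline{\mathcal G_{e'e''}}$, because inserting a general affine map between two reduced expressions gives a reduced expression.

**(S4)** An automorphism over $K$ with coefficients in $O$ and Jacobian in $O^*$ belongs to $\mathcal G(O)$ [vdE, Lemma 1.1.8].

**(S5)** The set $\overline{\mathcal G_e}$ consists of the reductions of those elements of $\mathcal G(O)$ that have polydegree $e$ over $K$. This is Furter's valuation criterion [F3, Corollary 1.1].

Call a factorization in $\mathcal G(O)$ *additive* if its factors have positive lengths over $K$ and these add up to the length of the product. The polydegrees of the factors then concatenate. Call an element of positive length over $K$ *indecomposable* if it has no additive factorization with two factors.

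**Lemma 2.** *Let $\sigma\in\mathcal G(O)$ be indecomposable, of polydegree $(e_1,\dots,e_l)$ over $K$. After multiplying on both sides by elements of $\mathcal A(O)$, we may write $\sigma=(U,V)$ so that the following hold.*

1. *$\bar\sigma\in\mathcal B$.*
2. *There are $x_0,\dots,x_{l+1}\in O[X,Y]$ with nonconstant reductions, with $(x_0,x_1)=(X,Y)$ and $(x_{l+1},x_l)=(U,V)$, such that*
$$x_{i+1}=P_i(x_i)+\kappa_ix_{i-1},\qquad P_i\in K[t],\quad\deg P_i=e_i,\quad \kappa_i\in K^*.$$
3. *$\operatorname{Jac}(x_i,x_{i+1})\in ZO$ for $1\le i<l$.*

*Proof.* Take a reduced expression over $K$ and put $\rho_i=\alpha_i\tau_i\cdots\tau_1\alpha_0$. For $1\le i\le l$, let $x_i$ be the second component of $\rho_{i-1}$. Subtracting a constant and rescaling, we arrange that $x_i\in O[X,Y]$ and that $\bar x_i$ is nonconstant.

Since $\tau_i$ is triangular, $x_i$ is also an affine combination of the components of $\rho_i$. For $1\le i<l$, the condition $\alpha_i\notin\mathcal B(K)$ then gives $(x_i,x_{i+1})\in\mathcal A(K)\rho_i$.

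If the Jacobian of this pair were a unit, the pair would lie in $\mathcal G(O)$ by (S4). It would then be the right-hand factor of an additive factorization of $\sigma$. This proves (3).

The polynomial $x_1$ is affine in $X,Y$, and $x_l$ is affine in $U,V$. Since $O[X,Y]=O[U,V]$, both affine forms have coefficients in $O$ and nonconstant reductions. We may therefore assume that $x_1=Y$ and $x_l=V$.

Put $x_0=X$ and $x_{l+1}=U$. The automorphism carrying $(x_{i-1},x_i)$ to $(x_{i+1},x_i)$ fixes the second coordinate and lies in $\mathcal A(K)\tau_i\mathcal A(K)$. This gives (2).

By (3) and the Jacobian criterion, $\bar x_i$ and $\bar x_{i+1}$ are algebraically dependent for $1\le i<l$. They are all nonconstant, so $\bar V=\bar x_l$ is algebraic over $\mathbb C(Y)$. Hence $\bar V\in\mathbb C[Y]$. Finally $\bar U_X\bar V_Y=\operatorname{Jac}\bar\sigma\in\mathbb C^*$, which gives (1). ∎

**Proof of Theorem C.** Both "if" statements follow from (S3).

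Suppose that $\sigma\in\overline{\mathcal G_e}$, and lift it by (S5) to $\tilde\sigma\in\mathcal G(O)$ of polydegree $e$. By Lemma 2, there is an additive factorization $\tilde\sigma=\sigma_r\cdots\sigma_1$ in which every $\bar\sigma_i$ has length at most one. Choose one with $r$ minimal.

Every $\bar\sigma_{i+1}\bar\sigma_i$ then has length two, since otherwise we could merge two factors. By (S1), $r=k$ and $\bar\sigma_j\in\mathcal A\tau_j\mathcal A$. Let $e^j$ be the polydegree of $\sigma_j$ over $K$. Then $e=e^1\cdots e^k$, and $\tau_j\in\overline{\mathcal G_{e^j}}$ by (S5).

Now suppose that $\mathcal G_d\subset\overline{\mathcal G_e}$. Let $\mathcal B_m$ be the irreducible variety of triangular maps of degree $m$. By the first part, $\prod_j\mathcal B_{d_j}$ is covered by the finitely many closed sets $\prod_j(\mathcal B_{d_j}\cap\overline{\mathcal G_{e^j}})$, one for each decomposition of $e$ into $k$ blocks. One of these sets is the whole product. For that decomposition, $d_j\le N(e^j)$ for all $j$. ∎

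## 4. Two upper bounds

In this section, for $\sigma=(U,V)$ as in Lemma 2, we put $F(t)=U(0,t)\in O[t]$ and $Q=\bar F$. Thus $\bar\sigma\in\mathcal A\,(X+Q(Y),Y)\,\mathcal A$.

**Proposition 3.** *An element of length one in $\overline{\mathcal G_{(a,b)}}$ has degree at most $a+b-1$.*

Furter [F4] showed that rigidity implies this bound. We give a short direct proof.

*Proof.* Take a lift $\sigma$ as in (S5). If $\sigma$ is decomposable, then $\deg\bar\sigma\le\max(a,b)$ by Lemma 2 and (S1).

Otherwise apply Lemma 2. Translate $U,V$ so that they vanish at the origin, and rescale $V$ by a unit. With $m=a-1$, we obtain
$$V(0,t)=P(t)=t+a_1t^2+\dots+a_mt^{m+1},\qquad a_j\in ZO,\quad a_m\ne0 .$$
The last relation of Lemma 2(2) reads $Y=R(V)+\kappa U$, with $\deg R=b$ and $\kappa\neq0$. Setting $X=0$ and $Y=P^{-1}(y)$ gives
$$P^{-1}(y)-R(y)=\kappa F(P^{-1}(y)).$$
The series $F(P^{-1}(y))$ lies in $O[[y]]$ and reduces to $Q$. Hence $|h_k|\le|\kappa|$ for $k\ge b$. If $c=\deg Q>b$, then also $|h_{c-1}|=|\kappa|$.

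Let $\rho=\max|a_j|^{1/j}\in(0,1)$. Choose $\pi$ in a finite extension of $K$ with $|\pi|=\rho$. The point $(a_j/\pi^j)_j$ is integral and has nonzero reduction. By homogeneity, $|h_k|\le\rho^k$ for all $k$. By Corollary 1, equality holds for some $k\in[b,b+m-1]$. So if $c>b$, then
$$\rho^{c-1}\ge|\kappa|\ge\rho^{b+m-1},$$
which gives $c\le a+b-1$. ∎

**Proposition 4.** *Every element of length one and degree greater than $b+2$ in $\overline{\mathcal G_{(2,b,2)}}$ lies in $\mathcal A\,(X+Q(Y),Y)\,\mathcal A$ for some $Q$ whose third derivative is an even polynomial.*

*Proof.* If a lift $\sigma$ is decomposable, its indecomposable factors reduce to elements of length at most one and degree at most $b+1$, by Lemma 2 and Proposition 3. Then $\deg\bar\sigma\le b+1$ by (S1). So $\sigma$ is indecomposable.

Apply Lemma 2. Write its last relation as $x_2=R(V)+\kappa U$, and put $W(t)=V(0,t)$. Setting $X=0$ gives
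$$W(t)=ut+P_2(P_1(t)),\qquad P_1(t)-R(W(t))=\kappa F(t).\tag{1}$$
Here $u\in K^*$ and $\deg P_2=b$. Since $x_2\in O[X,Y]=O[U,V]$, the quadratics $P_1$ and $R$ have coefficients in $O$. By Lemma 2(3), we have $0\ne\kappa\in ZO$, and $\bar P_1$ is nonconstant. Since $\deg\bar W=1$, we have $\deg\bar P_1=\deg\bar R$. We are free to make invertible affine changes over $O$ in each of $Y,x_2,U,V$.

*Case 1: $\deg\bar P_1=1$.* We may assume that $W(0)=F(0)=0$, $P_1=t-\alpha t^2$ and $R=t-\beta t^2$, with $\alpha,\beta\in ZO$. Substituting $t=P_1^{-1}(y)$ in (1) gives
$$R^{-1}(y)-uP_1^{-1}(y)-P_2(y)=R^{-1}(y)-R^{-1}\big(y-\kappa F(P_1^{-1}(y))\big).$$
Both inverse series are congruent to $y$ modulo $Z$. So the right side is $\kappa$ times an element of $O[[y]]$ that reduces to $Q$.

For $k\ge b$, the coefficient of $y^{k+1}$ on the left is the $k$-th Catalan number times $s_k=\beta^k-u\alpha^k$. Thus $s_k\in\kappa O$ for $k\ge b$. The recurrence
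$$s_{k+2}=(\alpha+\beta)s_{k+1}-\alpha\beta s_k$$
now gives $s_k\in Z\kappa O$ for $k\ge b+2$. Hence $\deg Q\le b+2$, contrary to the hypothesis.

*Case 2: $\deg\bar P_1=2$.* Completing squares, we may assume that $P_1=t^2$ and $R=t^2+c$. Then $W=ut+E(t)$ with $E$ even. Since $W\in O[t]$ and $\deg\bar W=1$, the element $u$ is a unit. Equation (1) becomes
$$\kappa F=(1-u^2)t^2-c-2utE-E^2.$$
Taking odd parts shows that $E\in\kappa O[t]$. Therefore $E^2/\kappa$ reduces to zero. So $Q$ is the sum of an odd polynomial and a polynomial of degree at most two. ∎

## 5. Degenerations from tangencies

The criterion of this section is a geometric version of the formal-inverse constructions in [EF], [EL] and [LPS].

For $e=(e_1,\dots,e_r)$, let $M_e$ be the manifold of tuples $z=(P_i,\kappa_i)_{i\le r}$ with $P_i\in\mathbb C[t]$, $\deg P_i\le e_i$ and $\kappa_i\in\mathbb C^*$. The recursion $x_{i+1}=P_i(x_i)+\kappa_ix_{i-1}$ defines an automorphism
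$$\phi_z:(x_0,x_1)\mapsto(x_r,x_{r+1}),$$
which lies in $\overline{\mathcal G_e}$ by (S3). Write $\phi_z(0,t)=(q_z(t),p_z(t))$. This curve is embedded, so $p_z'$ and $q_z'$ have no common zero.

An *$e$-branch* is a germ $f=q_z\circ S$ at $y=0$, where $S$ is a holomorphic local inverse of $p_z$. Its graph $X=f(Y)$ is a piece of the image under $\phi_z$ of the line $X=0$. For empty $e$, the only branch is $f=0$. A family of branches is called *holomorphic* if $z$ and $S(0)$ vary holomorphically.

**Proposition 5.** *Let $e=e'\,(b)\,e''$ and $s\ge0$. Let $f$ be an $e'$-branch, let $g$ be a branch for the reverse of $e''$, and let $\lambda\in\mathbb C^*$, all depending holomorphically on $w$ near $w_0\in\mathbb C^s$. Write*
$$f+\lambda g=\sum_k c_k(w)y^k.$$
*If $w_0$ is an isolated common zero of $c_{b+1},\dots,c_{b+s}$ and $c_{b+s+1}(w_0)\ne0$, then $N(e)\ge b+s+1$.*

*Proof.* Put $n=b+s+1$. Let $Q=\sum_{k=0}^nQ_ky^k$ be any polynomial with $Q_0=0$ and $Q_n=c_n(w_0)$.

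A holomorphic map between manifolds of equal dimension is open at an isolated point of a fibre. So, as $\varepsilon\to0$, we can choose $w_\varepsilon\to w_0$ and convergent polynomials $P_\varepsilon$ of degree at most $b$ with the following property. The series $\Delta_\varepsilon=f+\lambda g-P_\varepsilon$, taken at $w_\varepsilon$, has $k$-th coefficient $Q_k\varepsilon^{n-k}$ for every $k<n$. Then $\varepsilon^{-n}\Delta_\varepsilon(\varepsilon y)\to Q(y)$.

Let $\phi$ and $\psi$ be the automorphisms defining $f$ and $g$ at $w_\varepsilon$. By (S3),
$$\sigma_\varepsilon=\psi^{-1}\circ\big(\lambda^{-1}(P_\varepsilon(Y)-X),\,Y\big)\circ\phi\ \in\ \overline{\mathcal G_e}.$$
Precomposing $\phi$ and $\psi$ with translations in $Y$, we may assume that $y=0$ corresponds to $t=0$ on both branches. Then $\sigma_\varepsilon=(U_\varepsilon,V_\varepsilon)$ fixes the origin. It converges to an automorphism $\sigma_0$ that does not depend on $Q$.

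Locally, the first component of $\psi^{-1}$ is a unit times $X-g(Y)$. Hence
$$U_\varepsilon(0,t)=u_\varepsilon(t)\,\Delta_\varepsilon(p_\varepsilon(t)),$$
where $u_\varepsilon\to u_0$, $p_\varepsilon\to p_0$, $p_\varepsilon(0)=0$ and $u_0(0)p_0'(0)\ne0$. It follows that
$$\big(\varepsilon^{-n}U_\varepsilon(\varepsilon^nX,\varepsilon Y),\ \varepsilon^{-1}V_\varepsilon(\varepsilon^nX,\varepsilon Y)\big)\longrightarrow\big(\alpha X+u_0(0)\,Q(p_0'(0)Y),\ \beta Y\big),$$
where $\alpha=\partial_XU_0(0)$ and $\beta=\partial_YV_0(0)$. Since $\partial_YU_0(0)=0$, we have $\alpha\beta=\operatorname{Jac}\sigma_0\ne0$.

The limit is therefore an automorphism, and it lies in $\overline{\mathcal G_e}$. As $Q$ varies, the double cosets of these limits cover $\mathcal G_{(n)}$. ∎

**Proof of Theorem B.** The inclusion "$\subset$" follows from Theorem C and Proposition 3. For the converse, by (S3) it suffices to show that $N(a,b)\ge a+b-1$.

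Put $m=a-1$. By Corollary 1, the set $h_b=\dots=h_{b+m-2}=0$ is a curve in $\mathbb C^m$, and it contains a point where $h_{b+m-1}=1$. A general affine hyperplane through this point meets the curve in a finite set. Apply Proposition 5 on that hyperplane, with $e'=(a)$, $e''$ empty, $f=P^{-1}$ and $s=m-1$. ∎

By (S3), we also have the substitution rule
$$N(e\,e'')\ \ge\ N\big((N(e))\,e''\big).\tag{2}$$

**Proof of Theorem D(a).** The lower bound follows by induction from (2) and Theorem B. If $\mathcal G_{(c)}\subset\overline{\mathcal G_e}$, then $\mathcal G_{(c)}\subset\overline{\mathcal G_e}\setminus\mathcal G_e$. So $c<|e|$ by (S2). ∎

**Proof of Theorem D(c).** Part (a) gives $N(2,b,2)\ge b+2$.

The double coset of $(X+Q(Y),Y)$ determines $Q'''$ up to a nonzero factor and an affine change of variable. Take $Q$ with $Q'''=Y^b+Y^{b-3}$. The roots of $Q'''$ have mean zero and $Q'''$ is not even, so no translate of it is even. By Proposition 4, this automorphism of degree $b+3$ does not lie in $\overline{\mathcal G_{(2,b,2)}}$. ∎

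**Example.** Question 2 of [EL] asks whether $\mathcal G_d\cap\overline{\mathcal G_e}\neq\emptyset$ and $|d|<|e|$ together imply $\mathcal G_d\subset\overline{\mathcal G_e}$. Put $\tau=(X+Y^2/Z,Y)$ and $w=ZX+Y^2$. The Nagata-type automorphism
$$\tau^{-1}\circ(X,Y+Z^4X^3)\circ\tau=(X-2Yw^3-Zw^6,\ Y+Zw^3)$$
reduces to $(X-2Y^7,Y)$. So $\mathcal G_{(7)}$ meets $\overline{\mathcal G_{(2,3,2)}}\subset\overline{\mathcal G_{(2,4,2)}}$. Since $7<8$ and $N(2,4,2)=6$, the answer is no.

**Proof of Corollary E.** Write $\pi(d)=\prod d_j$. The components are the maximal members among the sets $\overline{\mathcal G_d}$ with $\pi(d)\le n$, which are distinct and irreducible.

If $\pi(d)(1+1/\max d_j)\le n$, then increasing a largest entry of $d$ by one shows that $\overline{\mathcal G_d}$ is not maximal.

Conversely, suppose that $\mathcal G_d\subset\overline{\mathcal G_e}$ with $e\ne d$ and $\pi(e)\le n$. Take blocks $e^j$ as in Theorem C. By Theorem D(a), we have $d_j\le N(e^j)\le\pi(e^j)$, and $d_j=\pi(e^j)$ only if $e^j=(d_j)$. So $\pi(e^j)\ge d_j+1$ for some $j$. Therefore $n\ge\pi(e)\ge\pi(d)(1+1/\max d_j)$. ∎

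## 6. Branches with many independent singularities

To prove Theorem D(b), we must make many consecutive Taylor coefficients of high order vanish. We first construct $e$-branches with $|e|-1$ singularities on their circle of convergence, whose positions can be varied independently.

A *sheet* of a polynomial $p$ over a closed Jordan domain $\Omega$ is a continuous map $S:\Omega\to\mathbb C$ with $p\circ S=\mathrm{id}$. Its image is again a closed Jordan domain. A *node* of the sheet is a point $v\in\Omega$ with $p'(S(v))=0$, and the *multiplicity* of $v$ is the order of this zero. Nodes lie on $\partial\Omega$, and $S$ is holomorphic in the interior.

Let $D$ be the closed unit disc, and let $p_z$ be a holomorphic family of polynomials. Call a parameter $z_0$ *$k$-free* if:

- $p_{z_0}$ has a sheet over $D$ with exactly $k$ nodes, all simple;
- the corresponding critical values $v_1(z),\dots,v_k(z)$ have linearly independent differentials at $z_0$.

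Let $z_0$ be $k$-free. By the implicit function theorem and the Morse lemma with parameters, there is $\eta>0$ such that, for $z$ near $z_0$, the sheet continues to a holomorphic inverse branch $S_z$ of $p_z$ on
$$\{|y|<1+\eta\}\setminus\bigcup_j v_j(z)\cdot[1,\infty).\tag{3}$$
Near $v_j(z)$, this branch is a holomorphic function of $z$ and $(1-y/v_j(z))^{1/2}$.

In particular, every point near $z_0$ of the set
$$\Sigma=\{z:\ |v_1(z)|=\dots=|v_k(z)|=1\}$$
is $k$-free. The $v_j$ are part of a coordinate system, so a holomorphic function that vanishes on $\Sigma$ near $z_0$ vanishes identically near $z_0$.

**Lemma 6.** *Given $m\geq1$ distinct points of $\partial\Omega$, some polynomial of degree $m+1$ has a sheet over $\Omega$ with exactly these nodes, all simple.*

*Proof.* The polynomial $R_0=t-t^{m+1}/(m+1)$ has $m$ simple critical points on $\partial D$. It is injective on $D$, because $\big|\sum_{i=0}^m t^iu^{m-i}\big|<m+1$ for distinct $t,u\in D$.

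By the Schoenflies theorem, some orientation-preserving homeomorphism $\theta$ of $\mathbb C$ maps $R_0(D)$ onto $\Omega$ and the critical values of $R_0$ onto the given points. Pull back the complex structure of the sphere by the branched covering $\theta\circ R_0$, and uniformize. This gives $\theta\circ R_0=R\circ\theta'$, where $\theta'$ is a homeomorphism and $R$ is a polynomial of degree $m+1$. The inverse of $R|_{\theta'(D)}$ is the required sheet. ∎

**Lemma 7.** *Suppose that $p_{z_0}$ has a sheet $S$ over $D$ with nodes $v_j$ of multiplicities $m_j$. Put $t_j=S(v_j)$. Suppose that the first-order variations $\dot p$ of the family at $z_0$ map onto $\bigoplus_j\mathbb C[t]/(t-t_j)^{m_j}$. Then there are $(\sum m_j)$-free parameters arbitrarily close to $z_0$.*

*Proof.* By the versal unfolding theorem for $\xi^{m+1}$ [AGV, §8], there is a local coordinate $\xi$ near $t_j$, depending holomorphically on $z$, in which
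$$p_z=R_j(\xi)=\xi^{m_j+1}+v_j+\sum_{i<m_j}u_{j,i}(z)\,\xi^i,\qquad u_{j,i}(z_0)=0 .$$
The hypothesis says that $z\mapsto(u_{j,i})$ is a submersion. So the $R_j$ can be prescribed independently, near their initial values.

Choose $m_j$ distinct points of $\partial D$ very close to $v_j$. By Lemma 6, some $R_j$ of the displayed form has a sheet over $D$ with exactly these nodes.

This $R_j$ is close to $\xi^{m_j+1}+v_j$. Indeed, the elementary symmetric functions of the critical values of $R_j-v_j$ are weighted homogeneous in the $u_{j,i}$. Their only common zero is $u=0$, since a polynomial whose only critical value is $0$ has a single root.

We now glue. Fix in advance small disjoint discs $B_j$ centred at $v_j$, and smaller concentric discs $B_j'$. For $z$ near $z_0$, the sheet $S$ continues to a nearby section of $p_z$ over $D\setminus\bigcup B_j'$, and this section meets no critical point.

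Over the connected set $(D\cap B_j)\setminus B_j'$, the equation $R_j(\xi)=y$ has $m_j+1$ continuous solutions, one close to each branch of $(y-v_j)^{1/(m_j+1)}$. The continued section and the sheet of $R_j$ are both among these solutions. Before choosing $z$, replace $R_j(\xi)$ by $R_j(\zeta\xi)$ for a suitable $(m_j+1)$-th root of unity $\zeta$. The two solutions are then close to the same branch, hence equal.

We obtain a sheet of $p_z$ over $D$ with $\sum m_j$ simple nodes. The variation of a critical value is the value of $\dot R_j$ at the corresponding critical point. Since $\dot R_j$ is an arbitrary polynomial of degree less than $m_j$, these variations are independent. ∎

**Proposition 8.** *For every nonempty $e$, the family $(p_z)_{z\in M_e}$ has an $(|e|-1)$-free parameter.*

*Proof.* For $e=(a)$, the polynomial $p_z$ is an arbitrary polynomial of degree at most $a$, and Lemma 6 applies.

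Now let $e=(a)\,e^-$. By induction, take a $k$-free parameter $z_0\in M_{e^-}$, where $k=|e^-|-1\ge1$, with sheet $S$. For $z\in M_{e^-}$, let $H_z$ be the second component of $\phi_z$, and put $p^-_z(t)=H_z(0,t)$. Consider the family
$$p(t)=H_z(\kappa t,P(t)),\qquad z\in M_{e^-},\quad \deg P\le a,\quad\kappa\in\mathbb C .$$
Where $\kappa\ne0$, it is induced from the family over $M_e$ by a holomorphic map.

Let $b_1,\dots,b_k$ be the critical points of $p^-_{z_0}$ on the boundary of $\Omega=S(D)$. Choose $a-2$ further boundary points $b_{k+1},\dots,b_{k+a-2}$. By Lemma 6, some $P$ of degree $a$ has a sheet $T$ over $\Omega$ whose nodes are $b_k,\dots,b_{k+a-2}$, all simple. Put $t_j=T(b_j)$, and translate $t$ so that $t_k=0$.

At $\kappa=0$ we have $p=p^-_{z_0}\circ P$, with sheet $T\circ S$. The critical points on this sheet are the $t_j$. The point $t_k$ has multiplicity 3 and the others are simple. The total multiplicity is $k+a=|e|-1$. The first-order variations are
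$$\dot p=\dot\kappa\,t\,(\partial_XH_{z_0})(0,P(t))+\dot p^-(P(t))+(p_{z_0}^-)'(P(t))\,\dot P(t).$$
We verify the hypothesis of Lemma 7 by using these three terms in turn.

1. The polynomial $H_{z_0}$ has no critical point and $\partial_YH_{z_0}(0,b_k)=0$, so $\partial_XH_{z_0}(0,b_k)\ne0$. Thus $\dot\kappa$ lets us prescribe the coefficient of $t$ in $\dot p$.
2. By $k$-freeness, the second term lets us prescribe $\dot p(t_1),\dots,\dot p(t_k)$. It does not affect the coefficient of $t$, since $P'(0)=0$.
3. The factor $(p^-_{z_0})'(P(t))$ vanishes at $t_1,\dots,t_{k-1}$, vanishes to order exactly two at $0$, and is nonzero at the other $t_j$. So $\dot P$ lets us prescribe the coefficient of $t^2$ and the $a-2$ remaining values, without affecting the earlier choices.

Lemma 7 gives an $(|e|-1)$-free parameter. Moving it slightly within its set $\Sigma$, we can ensure that $\kappa\ne0$. ∎

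Near such a parameter, put $f_z=q_z\circ S_z$ and $w_j=1/v_j(z)$. Near $v_j$ we have
$$f_z(y)=(\text{holomorphic})+a_j(1-w_jy)^{1/2}\big(1+\beta_j(1-w_jy)+\cdots\big).$$
Here $a_j\ne0$, because $q_z'$ does not vanish at the critical points of $p_z$.

Singularity analysis on the slit disc (3) [FS, Theorem VI.5 and Lemma IX.2] gives, uniformly for $z$ near the given parameter,
$$[y^k]f_z=k^{-3/2}\sum_jA_jw_j^k\left(\exp\Big(\frac{\gamma_{j1}}k+\frac{\gamma_{j2}}{k^2}+\frac{\gamma_{j3}}{k^3}\Big)+O(k^{-4})\right).\tag{4}$$
The coefficients are holomorphic in $z$, and
$$A_j=-\frac{a_j}{2\sqrt\pi}\ne0,\qquad \gamma_{j1}=\frac38-\frac32\beta_j .$$

The next lemma explains why $(2,b,2)$ is exceptional.

**Lemma 9.** *If $e\ne(2)$, then $\beta_1$ is nonconstant near every $(|e|-1)$-free parameter of $M_e$.*

*Proof.* Near the critical point over $v_1$, the function $q$ is a local coordinate. So $p=\Phi(q)$, where
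$$\Phi(q_0+u)=v_1+\varphi_2u^2+\varphi_3u^3+\varphi_4u^4+\cdots,\qquad\varphi_2\ne0 .$$
Series inversion gives
$$\beta_1=-v_1\,\frac{5\varphi_3^2-4\varphi_2\varphi_4}{8\varphi_2^3}.$$
Adding a polynomial of degree at most two to the last polynomial $P_r$ adds the same polynomial to $\Phi$.

Suppose that $\beta_1$ is constant. Varying $\varphi_2$ alone shows that $\varphi_3=0$, and the same holds at all nearby parameters. Adding small linear terms moves $q_0$ over an open set without changing $\Phi'''$. Thus $\Phi'''\equiv0$, and $p$ is a quadratic polynomial in $q$.

Since $p'$ and $q'$ have no common zero, this forces $\deg q=1$ and $\deg p=2$. But $p$ has at least $|e|-1\ge2$ critical points, a contradiction. ∎

## 7. Proof of Theorem D(b) and D(d)

We use an elementary fact about linear recurrences.

**(R)** Let $\chi$ be a polynomial of degree $s+1$ with $\chi(0)\neq0$. Let $(C_i)$ be the solution of the recurrence with characteristic polynomial $\chi$ such that $C_1=\dots=C_s=0$ and $C_{s+1}=1$. This sequence satisfies no recurrence of lower order. So, for each root $\omega$ of $\chi$ of multiplicity $\mu$, the term $i^{\mu-1}\omega^i$ occurs in $C_i$ with nonzero coefficient.

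**Proof of Theorem D(b).** Put $s=|e'|+|e''|-2$, so that $b+s+1=|e|-1$. By part (a), it suffices to verify the hypothesis of Proposition 5 for large $b$.

*Case 1: one of $e',e''$ is empty.* By reversal we may assume that $e''$ is empty, so $g=0$. Take $f=f_z$ near the parameter given by Proposition 8 for $e'$. It has $s+1$ nodes.

Multiplying $p$ by a constant of modulus one, we may assume that $w_1=1$. Restrict to an $s$-dimensional submanifold on which $w_1=1$ and the other $w_j$ are coordinates. Call these coordinates $\omega_1,\dots,\omega_s$. Their initial values $\omega_j^0$ are distinct, of modulus one, and different from 1.

Choose purely imaginary numbers $\theta_{j,b}$ with $|\theta_{j,b}|\le\pi$ and $(\omega_j^0)^b\exp\theta_{j,b}=1$. Substitute
$$\omega_j=\omega_j^0\exp\frac{\zeta_j+\theta_{j,b}}b .$$
By (4), for $1\le i\le s+1$ and $b\to\infty$,
$$b^{3/2}c_{b+i}\longrightarrow A+\sum_{j=1}^sB_j\exp(\zeta_j)\,(\omega_j^0)^i,$$
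locally uniformly in $\zeta\in\mathbb C^s$. Here $A$ and the $B_j$ are nonzero constants.

Apply (R) to $\chi=(x-1)\prod(x-\omega_j^0)$. It gives a point $\zeta$ at which the limit vanishes for $i\le s$ and is nonzero for $i=s+1$. This zero of the first $s$ limit functions is nondegenerate, by the Vandermonde determinant. Nondegenerate zeros persist under locally uniform convergence of holomorphic maps. So Proposition 5 applies for all large $b$.

*Case 2: both $e'$ and $e''$ are nonempty.* By reversal we may assume that $e'\ne(2)$. Apply Proposition 8 to $e'$ and to the reverse of $e''$, obtaining branches $f$ and $g$. We mark the data of $g$ with tildes.

By Lemma 9, after moving within $\Sigma$ we have $\beta_1\ne\tilde\beta_1$. Multiply $p$ and $\tilde p$ by constants of modulus one so that $w_1=\tilde w_1=1$. This does not change $\beta_1$ or $\tilde\beta_1$. Then move the other nodes of $f$ slightly along the circle, so that they differ from those of $g$.

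Restrict to a submanifold of the product of the two parameter spaces on which $w_1=1$ and the following are coordinates:

- $\delta=\log\tilde w_1$;
- the reciprocals $\omega_1,\dots,\omega_{s-2}$ of the remaining nodes of $f$ and $g$.

The initial values $\omega_j^0$ are again distinct, of modulus one, and different from 1. As one more parameter take $\nu$, and set $\lambda=-(A_1/\tilde A_1)\exp\nu$. Define
$$E(k)=\nu+k\delta+\frac{\eta_1}k+\frac{\eta_2}{k^2}+\frac{\eta_3}{k^3},\qquad\eta_n=\tilde\gamma_{1n}-\gamma_{1n}.$$
The $\eta_n$ are holomorphic in $(\delta,\omega)$. The initial value $\eta_1^0=\frac32(\beta_1-\tilde\beta_1)$ is nonzero.

As long as $\nu$ and $k\delta$ are bounded, (4) shows that the two nodes near 1 together contribute
$$k^{-3/2}A_1\big(1+O(k^{-1})\big)\big(1-\exp E(k)\big)+O(k^{-11/2})\tag{5}$$
to $c_k=[y^k](f+\lambda g)$.

Introduce $s$ new parameters $(\xi_0,\xi_1,\zeta_1,\dots,\zeta_{s-2})$, ranging over an arbitrary fixed bounded open set, by
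$$\omega_j=\omega_j^0\exp\frac{\zeta_j+\theta_{j,b}-3\log b}{b},\qquad E'(b)=\xi_1b^{-3},\qquad E(b)=\xi_0b^{-3}.$$
Here $\theta_{j,b}$ is as in Case 1. The second equation reads
$$\delta=\xi_1b^{-3}+\sum_{n=1}^3 n\,\eta_n(\delta,\omega)\,b^{-n-1}.$$
For large $b$, the contraction principle gives a unique small solution $\delta=O(b^{-2})$, holomorphic in the new parameters. The third equation then determines $\nu=O(b^{-1})$. So all the original parameters tend to their initial values.

By Taylor's formula, for $1\le i\le s+1$,
$$E(b+i)=b^{-3}(\xi_0+\xi_1i+\eta_1i^2)+O(b^{-4}).$$
Also $\omega_j^{\,b}=b^{-3}\exp\zeta_j$. Combining (4) and (5), we obtain, locally uniformly,
$$b^{9/2}c_{b+i}\longrightarrow-A\,(\xi_0+\xi_1i+\eta_1^0i^2)+\sum_{j=1}^{s-2}B_j\exp(\zeta_j)\,(\omega_j^0)^i,$$
with nonzero constants $A$ and $B_j$.

Apply (R) to $\chi=(x-1)^3\prod(x-\omega_j^0)$. Since $\eta_1^0\ne0$, there is a point $(\xi_0,\xi_1,\zeta)$ at which the limit is a nonzero multiple of $(C_i)$. There the first $s$ limit functions vanish and the last does not. The zero is nondegenerate, by the confluent Vandermonde determinant of the sequences $1$, $i$ and $(\omega_j^0)^i$. As in Case 1, Proposition 5 applies for all large $b$. ∎

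**Proof of Theorem D(d).** Fix $L\ge2$. By part (b), there is an integer $b_0$ such that
$$N((b)\,e'')=b+|e''|-1$$
for all $b\ge b_0$ and all nonempty $e''$ with $|e''|\le L$. By Theorem B, the same equality holds whenever $e''$ has length one.

Let $|e|\ge2b_0$, and let $e^0$ be the shortest initial segment of $e$ with $|e^0|\ge2b_0$. It has at most $b_0$ entries, so
$$N(e^0)\ge|e^0|-b_0+1>b_0 .$$

Cut the rest of $e$ greedily into blocks, each of which either has sum at most $L$ or is a single entry. Any two consecutive blocks have total sum greater than $L$. So there are at most $2|e|/L+1$ blocks.

By (2), appending a block $e''$ increases $N$ by at least $|e''|-1$. Hence
$$0\le|e|-N(e)\le b_0+\frac{2|e|}{L}.$$
Since $L$ is arbitrary, $N(e)/|e|\to1$. ∎

It remains open whether the polydegrees $(2,b,2)$ with $b\ge3$ are the only ones of length at least two with $N(e)<|e|-1$. By Theorem C, a positive answer would make the closure order completely explicit.
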